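\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Short Proof That More Goods Means\\ More Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Bundling many independent goods lets a seller charge almost exactly what they are worth to the buyer. The freedom to cut her price tomorrow leaves her little more than the least they could be worth. \citet{Whitmeyer2026} studies a seller exposed to both effects, and shows that the outcome depends on how the number of goods $K$ compares with the discount factor $\delta$.

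In his model each good is worth either $\ell$ or $b$, where $0<\ell<b$, and the mean value is $\mu$. If $K(1-\delta)\to\infty$, revenue per good tends to $\mu$ in every equilibrium. If $(1-\delta)\e^{AK}\to0$ for a suitable constant $A$, it tends to $\ell$.

This note gives a simpler proof of that theorem, for the same game and the same class of equilibria. The original argument takes extrema over all priors and equilibria, and its second half runs a stopping argument inside a recursion over inventories and beliefs. Here each half follows one sequence of histories in the given equilibrium. The first half ends in a telescoping sum and the second in a telescoping product. Several ingredients are Whitmeyer's, and \S\ref{sec:discussion} says which. All of them are proved below. The only outside results used are the inequalities of Jensen, Bernoulli and Hoeffding.

\paragraph{Intuition.} For extraction, let the seller offer everything at a small markup over her own equilibrium revenue, and do so again after each rejection. These offers are not profitable deviations, so rejection cannot be very rare. The types who keep rejecting therefore retain enough prior probability that, with many goods, their mean value per good is near $\mu$. Such types wait only if prices fall quickly. Prices stay positive, so they must have started high.

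For the Coasian limit, track the amount by which the average buyer pays more than the buyer whose values are all low. Its only source is the cost of one period's delay, which has order $1-\delta$. Going backward in time along responses of the all-low buyer, it is amplified only to the extent that a response surprises the seller. The responses can be chosen so that each surprise comes with either a sale or a comparable rise in the probability of the all-low buyer. There are at most $K$ sales, and that probability starts out only exponentially small. So the total amplification is at most exponential in $K$.

\section{The Game}\label{sec:game}

The model is that of \citet[\S1]{Whitmeyer2026}. A seller (she) holds the goods $[K]=\{1,\dots,K\}$ and has no costs. A buyer (he) has a private type $v\in V=\{\ell,b\}^K$. Under the prior $P$ its coordinates are independent, and each equals $b$ with probability $q\in(0,1)$. Put $\mu=\ell+q(b-\ell)$ and $v(S)=\sum_{i\in S}v_i$.

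Dates are $t=0,1,\dots$. At a \emph{seller history} $h$, let $I$ be the set of unsold goods and $m=|I|$. If $m=0$, the history is terminal. Otherwise the seller announces a payoff-irrelevant message $s\in[0,1]$ and a finite menu $M$. The menu consists of rejection, $0=(\emptyset,0)$, and of purchases $a=(S_a,p_a)$ with $\emptyset\neq S_a\subseteq I$ and $p_a\in\R$. At the resulting \emph{buyer history} $y=(h,M,s)$, the buyer picks a response $a\in M$. This leads to the seller history $ya$, with unsold goods $I\setminus S_a$. If the response at date $t$ is $(S_t,p_t)$, the seller receives $\sum_t\delta^tp_t$ and the buyer receives $\sum_t\delta^t(v(S_t)-p_t)$, where $\delta\in(0,1)$.

An assessment specifies a behavioral strategy $\sigma$ for the seller, a behavioral strategy $\beta_v$ for each type, and a posterior $P_h$ at every seller history. Write $\E_h$ for expectation over $v\sim P_h$. At $y=(h,M,s)$, the seller's belief is still $P_h$, and response $a$ has probability $\pi_a=\E_h[\beta_v(a\mid y)]$. At any history, $R(\cdot)$ and $u_v(\cdot)$ denote the expected continuation payoffs of the seller and of type $v$, discounted to the current date. They vanish at terminal histories, and at any other seller history they are the $\sigma$-averages of their values after the announcement.

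\begin{definition}
An \emph{equilibrium} is an assessment with finite continuation payoffs in which
\begin{enumerate}[label=(\roman*),nosep]
\item $\sigma$ is optimal from every nonterminal seller history;
\item each $\beta_v$ is optimal for type $v$ from every buyer history;
\item the initial posterior is $P$ and, for every $y=(h,M,s)$, $a\in M$ and $v\in V$,
\begin{equation}\label{eq:bayes}
P_h(v)\,\beta_v(a\mid y)=\pi_a\,P_{ya}(v).
\end{equation}
\end{enumerate}
\end{definition}

Equilibria exist \citep[Proposition~1.2]{Whitmeyer2026}. That is a separate result, and it is neither used nor reproved here.

Fix an equilibrium. Either player can make one move and then resume equilibrium play. Hence, at every $y=(h,M,s)$, on or off the path,
\begin{gather}
R(h)\geq R(y)=\sum_{a\in M}\pi_a\bigl[p_a+\delta R(ya)\bigr],\label{eq:seller}\\
u_v(y)\geq v(S_a)-p_a+\delta u_v(ya),\quad\text{with equality if }\beta_v(a\mid y)>0.\label{eq:buyer}
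\end{gather}
Either player can refuse to trade, payments cancel in the sum of payoffs, and no good sells twice. So
\begin{equation}\label{eq:surplus}
R(h)\geq0,\qquad u_v(h)\geq0,\qquad R(h)+\E_h[u_v(h)]\leq\E_h[v(I)]\leq Kb.
\end{equation}
Type $\hat v$ can use the strategy $\beta_v$. So at every buyer history, and by averaging at every seller history,
\begin{equation}\label{eq:imitation}
u_v-u_{\hat v}\leq\sum_{i\in I}\max\{v_i-\hat v_i,0\}.
\end{equation}

One consequence serves both halves of the proof. Suppose $\pi_a>0$. By \eqref{eq:bayes}, equality holds in \eqref{eq:buyer} for every $v$ in the support of $P_{ya}$. Averaging these equalities and applying \eqref{eq:surplus} at $ya$ gives
\begin{equation}\label{eq:response}
p_a+\delta R(ya)\leq\E_{ya}\bigl[v(S_a)+\delta v(I\setminus S_a)-u_v(y)\bigr].
\end{equation}

\section{Many goods vs.\ frequent offers}\label{sec:main}

Let $R_{K,\delta}$ and $U_{K,\delta}$ be the ex ante payoffs of the seller and the buyer in an arbitrary equilibrium. The following is Theorem~2.1 of \citet{Whitmeyer2026}, with an explicit choice of its constant.

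\begin{theorem}\label{thm:main}
Given $0<\ell<b$ and $q\in(0,1)$, put $A=\frac{2b}{\ell}\log\frac{3}{1-q}$. For all discount factors $\delta_K\in(0,1)$ and all choices of equilibria, as $K\to\infty$,
\begin{align}
K(1-\delta_K)\to\infty&\quad\Longrightarrow\quad \tfrac1K\bigl(R_{K,\delta_K},U_{K,\delta_K}\bigr)\to(\mu,0),\label{eq:regime1}\\
(1-\delta_K)\e^{AK}\to0&\quad\Longrightarrow\quad \tfrac1K\bigl(R_{K,\delta_K},U_{K,\delta_K}\bigr)\to(\ell,\mu-\ell).\label{eq:regime2}
\end{align}
In both cases, expected discounted total surplus per good tends to $\mu$.
\end{theorem}

The bound in Proposition~\ref{prop:extraction} gives \eqref{eq:regime1}, and the bound in Proposition~\ref{prop:coase} gives \eqref{eq:regime2}. The last assertion follows because total surplus equals $R_{K,\delta}+U_{K,\delta}$.

\section{Full extraction}\label{sec:extraction}

Fix $\gamma>0$ and a nonterminal seller history $h_0$ with unsold goods $I$. Define $h_1,h_2,\dots$ as follows. At $h_t$ the seller announces message $0$ and the menu $\{0,(I,p_t)\}$, where
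\[
p_t=R(h_t)+(1-\delta)\gamma,
\]
and $h_{t+1}$ is the history after rejection. Let $\varrho_t$ be the probability of that rejection, and let $w_t=\E_{h_{t+1}}[v(I)]$ be the mean value of the bundle after it.

\begin{lemma}\label{lem:markup}
Every $\varrho_t$ is positive, and
\[
(1-\delta)\sum_{t\geq0}\delta^t\max\Bigl\{w_t,\frac{\gamma}{\varrho_t}\Bigr\}\leq R(h_0)+\gamma.
\]
\end{lemma}

The two terms in the maximum come from two lower bounds on $p_t-\delta R(h_{t+1})$, the revenue lost through a rejection. This loss must be large enough for the buyer to prefer waiting, and large enough to deter the seller from charging the markup. The discounted losses telescope. The formal proofs for this section are in Appendix~\ref{app:extraction}.

\begin{corollary}\label{cor:floor}
At every seller history $h$ with $m$ unsold goods, $R(h)\geq m\ell$.
\end{corollary}
\begin{proof}
This is trivial if $m=0$. Otherwise take $h_0=h$, note that $w_t\geq m\ell$, and let $\gamma\downarrow0$.
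\end{proof}

\begin{proposition}\label{prop:extraction}
Put $N=K(1-\delta)$. In every equilibrium,
\[
0\leq\frac{U_{K,\delta}}K\leq\mu-\frac{R_{K,\delta}}K\leq\frac\mu N+(b-\ell)\sqrt{\frac{\log(1+N)}{2N}}.
\]
\end{proposition}

Here both terms of Lemma~\ref{lem:markup} are needed. The first says that revenue is nearly as large as an average of the $w_t$. The second keeps the rejections from being rare, so that concentration of $v([K])$ keeps this average close to $K\mu$.

\section{Proving the Coasian part of Theorem~\ref{thm:main}}\label{sec:coase}

Let $L=(\ell,\dots,\ell)$ and $H=(b,\dots,b)$. At any seller or buyer history with $m$ unsold goods, define $D$, $Z$ and $F$ by
\begin{equation}\label{eq:def}
u_L=\ell(m-D)-Z,\qquad u_H=b(m-D)-Z,\qquad F=R-Z.
\end{equation}
Thus $L$ and $H$ fare as if each received $m-D$ goods and paid $Z$. One can read $D$ as the quantity lost to delay, and $F$ as the excess of the average payment over that of $L$. All three numbers vanish at terminal histories.

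By \eqref{eq:imitation}, every type has $u_v\geq u_L$ and $u_H-u_v\leq mb-v(I)$. In particular $0\leq u_H-u_L\leq m(b-\ell)$. Therefore
\begin{equation}\label{eq:cap}
0\leq D\leq m\qquad\text{and}\qquad v(I)-u_v\leq Z+bD\quad\text{for every }v.
\end{equation}
Also $F=R+u_L-\ell(m-D)$. Corollary~\ref{cor:floor} and $u_L\geq0$ bound this from below, while $u_L\leq u_v$ and \eqref{eq:surplus} bound it from above:
\begin{equation}\label{eq:F}
0\leq\ell D\leq F\leq Kb\qquad\text{at every seller history.}
\end{equation}

Put $c=b/\ell$ and $\varepsilon=(1-\delta)K\ell$. The first lemma bounds the change in $F$ across any response that $L$ makes, whether a purchase or a rejection.

\begin{lemma}\label{lem:step}
If $\beta_L(a\mid y)>0$ and $x=1-\pi_a$, then
\[
F(y)\leq(1+cx)\,\delta F(ya)+cx\,\varepsilon.
\]
\end{lemma}

Response $a$ contributes at most $\delta F(ya)$ to $F(y)$. The other responses have total probability $x$, and \eqref{eq:cap} limits what they can contribute.

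The second lemma uses only Bayes' rule. At a seller history $h$ with $m$ unsold goods, put
\[
\Phi(h)=3^{-m}P_h(L)\in[0,1].
\]

\begin{lemma}\label{lem:select}
If $\Phi(h)>0$, then at every $y=(h,M,s)$ there is a response $a$ with $\beta_L(a\mid y)>0$ and
\[
\Phi(ya)\geq\Bigl(1+\frac x2\Bigr)\Phi(h),\qquad\text{where }x=1-\pi_a.
\]
\end{lemma}

Along responses chosen in this way, the growth of $\Phi^{2c}$ absorbs the factors $1+cx$ in Lemma~\ref{lem:step}. Since $\Phi$ starts at $((1-q)/3)^K$ and never exceeds one, the product of those factors is at most $\e^{AK}$. This yields the next bound. The formal proofs are in Appendix~\ref{app:coase}.

\begin{proposition}\label{prop:coase}
In every equilibrium,
\[
0\leq\frac{R_{K,\delta}}K-\ell\leq(\mu-\ell)-\frac{U_{K,\delta}}K\leq(b-\ell)(1-\delta)\e^{AK}.
\]
\end{proposition}

\section{Discussion}\label{sec:discussion}

The closest work is \citet{Whitmeyer2026}, which contains the only earlier proof of the theorem that I know. The model and the basic inequalities of \S\ref{sec:game} come from that paper. So do the statement of Corollary~\ref{cor:floor}, the use of a grand-bundle deviation, and the control of post-rejection beliefs by an exponential moment. In the Coasian half, $F$ is his quantity, and $(b-\ell)D$ is his $d$. He also compares $L$ with $H$, caps payments by imitation of $H$, and distinguishes purchases by the probability they leave on low values.

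Two things are different here. First, the bundle is priced off the equilibrium's own continuation revenue. One telescoping sum then replaces the two extremal arguments behind his Lemma~3.1 and Proposition~3.2. Second, Lemma~\ref{lem:step} treats purchases and rejections alike, and Lemma~\ref{lem:select} charges each period's amplification to that same period. This removes the suprema over continuation problems, the stopping argument and two inductions in his Lemma~4.2, and the belief grid and further induction in his Proposition~4.3.

Both economic effects are classical.\footnote{For extraction by bundling under commitment, see \citet{Armstrong1999} and \citet{BakosBrynjolfsson1999}. The conjecture of \citet{Coase1972} is established for one good with values bounded away from cost by \citet{FudenbergLevineTirole1985} and \citet{GulSonnenscheinWilson1986}. Corollary~\ref{cor:floor} is the analogue of their observation that the seller need not price below the lowest value. \citet{Dilme2025} constructs all equilibria for one good with two values.} The idea that a bounded posterior limits the total surprise along a path comes from the reputation literature, notably \citet{FudenbergLevine1989}. The discounted sum of log-probabilities in the proof of Proposition~\ref{prop:extraction} is in the spirit of \citet{Gossner2011}.

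Finally, the proofs use binary values only through two facts: $L$ and $H$ are types, and all other types lie between them. They therefore apply unchanged to i.i.d.\ values on any finite set with minimum $\ell>0$ and maximum $b>\ell$, with $1-q$ replaced by the probability of $\ell$. Like the original, they leave open what happens between the two regimes.

\appendix

\section{\texorpdfstring{\S\ref{sec:extraction}}{Section 3} Proofs}\label{app:extraction}

\begin{proof}[Proof of Lemma~\ref{lem:markup}]
Put $G_t=p_t-\delta R(h_{t+1})$. By \eqref{eq:seller},
\[
R(h_t)\geq(1-\varrho_t)p_t+\varrho_t\delta R(h_{t+1})=p_t-\varrho_tG_t.
\]
Thus $\varrho_tG_t\geq(1-\delta)\gamma>0$. So $\varrho_t>0$ and $G_t\geq(1-\delta)\gamma/\varrho_t$.

Every type can accept the offer and obtain $v(I)-p_t$. So \eqref{eq:response} with $a=0$ gives $\delta R(h_{t+1})\leq\delta w_t-(w_t-p_t)$, that is, $G_t\geq(1-\delta)w_t$.

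Finally, $R$ is bounded on seller histories by \eqref{eq:surplus}, so
\[
\sum_{t\geq0}\delta^tG_t=\gamma+\sum_{t\geq0}\bigl[\delta^tR(h_t)-\delta^{t+1}R(h_{t+1})\bigr]=\gamma+R(h_0).\qedhere
\]
\end{proof}

The next proof uses the lemma of \citet{Hoeffding1963}: a random variable $Y\in[\ell,b]$ with mean $\mu$ satisfies $\E[\e^{-\lambda Y}]\leq\exp(-\lambda\mu+\lambda^2(b-\ell)^2/8)$ for all $\lambda\in\R$.

\begin{proof}[Proof of Proposition~\ref{prop:extraction}]
The first two inequalities follow from \eqref{eq:surplus}. For the third, apply Lemma~\ref{lem:markup} at the initial history with $\gamma=K\mu/N$. Write $R=R_{K,\delta}$, and note that $R\leq K\mu=N\gamma$.

By \eqref{eq:bayes}, $P_{h_{t+1}}(v)\leq P(v)/(\varrho_0\cdots\varrho_t)$ for every $v$. For $\lambda>0$, Jensen's inequality, independence and Hoeffding's lemma then give
\[
\e^{-\lambda w_t}\leq\E_{h_{t+1}}\bigl[\e^{-\lambda v([K])}\bigr]\leq\frac{\exp\bigl(-\lambda K\mu+\lambda^2K(b-\ell)^2/8\bigr)}{\varrho_0\cdots\varrho_t}.
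\]
Equivalently,
\[
K\mu-w_t\leq\frac{\lambda K(b-\ell)^2}8+\frac1\lambda\sum_{j\leq t}\log\frac1{\varrho_j}.
\]
Average over $t$ with weights $(1-\delta)\delta^t$. By Lemma~\ref{lem:markup}, the left side averages to at least $K\mu-R-\gamma$. By Jensen's inequality and the same lemma, the sum on the right averages to
\[
\sum_{j\geq0}\delta^j\log\frac1{\varrho_j}\leq\frac1{1-\delta}\log\Bigl((1-\delta)\sum_{j\geq0}\frac{\delta^j}{\varrho_j}\Bigr)\leq\frac{\log(1+R/\gamma)}{1-\delta}\leq\frac{\log(1+N)}{1-\delta}.
\]
Dividing by $K$,
\[
\mu-\frac RK\leq\frac\mu N+\frac{\lambda(b-\ell)^2}8+\frac{\log(1+N)}{\lambda N}.
\]
Minimizing over $\lambda>0$ gives the stated bound.
\end{proof}

\section{\texorpdfstring{\S\ref{sec:coase}}{Section 4} Proofs}\label{app:coase}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Unprimed quantities refer to $y$ and primed ones to $ya$, so $|S_a|=m-m'$. Put $\Delta=(1-\delta)m'+\delta D'-D$. Inequality \eqref{eq:buyer} holds for $H$, and holds with equality for $L$. Substituting \eqref{eq:def} into these two relations gives
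\[
\ell\Delta=Z-p_a-\delta Z'\leq b\Delta.
\]
Since $b>\ell>0$, we get $\Delta\geq0$, and hence $Z\geq p_a+\delta Z'$.

By \eqref{eq:seller}, $F=\sum_{\hat a\in M}\pi_{\hat a}[p_{\hat a}+\delta R(y\hat a)-Z]$. For $\hat a=a$, the bracket is at most $\delta R'-\delta Z'=\delta F'$. For any other $\hat a$ with $\pi_{\hat a}>0$, \eqref{eq:response} and \eqref{eq:cap} show that the bracket is at most
\[
\E_{y\hat a}[v(I)-u_v(y)]-Z\leq bD.
\]
Moreover, $\Delta\geq0$ and \eqref{eq:F} give
\[
bD\leq c\bigl[(1-\delta)m'\ell+\delta\ell D'\bigr]\leq c(\varepsilon+\delta F').
\]
Thus $F\leq(1-x)\delta F'+cx(\varepsilon+\delta F')$. The lemma follows because $F'\geq0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Put $\eta=P_h(L)>0$ and $\eta_a=P_{ya}(L)$. By \eqref{eq:bayes}, $\sum_a\pi_a\eta_a=\eta$, and $\beta_L(a\mid y)>0$ whenever $\pi_a\eta_a>0$.

If some purchase $a$ has $\pi_a>0$ and $\eta_a\geq\eta/2$, choose it. It lowers $m$ by at least one, so $\Phi(ya)\geq\frac32\Phi(h)$, which is enough.

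Otherwise choose rejection, so that $x=1-\pi_0$. Then $\eta\leq\pi_0\eta_0+x\eta/2$. Hence $\pi_0\eta_0>0$ and
\[
\eta_0\geq\frac{1-x/2}{1-x}\,\eta\geq\Bigl(1+\frac x2\Bigr)\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coase}]
Build a sequence of seller histories, starting from the initial history $h_0$. Suppose $h_t$ is nonterminal and $\Phi(h_t)>0$. By \eqref{eq:def}, $F$ is a fixed linear combination of $R$, $u_L$ and $u_H$, so $F(h_t)$ is the $\sigma$-average of its values after the announcement. Choose an announcement whose buyer history $y$ has $F(y)\geq F(h_t)$. Then choose $a$ by Lemma~\ref{lem:select}, and put $h_{t+1}=ya$ and $x_t=1-\pi_a$.

Multiply the inequality of Lemma~\ref{lem:step} by $\delta^t\leq1$ and add $\varepsilon$ to obtain
\[
\delta^tF(h_t)+\varepsilon\leq(1+cx_t)\bigl(\delta^{t+1}F(h_{t+1})+\varepsilon\bigr).
\]
By Bernoulli's inequality and Lemma~\ref{lem:select},
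\[
1+cx_t\leq\Bigl(1+\frac{x_t}2\Bigr)^{2c}\leq\Bigl(\frac{\Phi(h_{t+1})}{\Phi(h_t)}\Bigr)^{2c}.
\]
So $(\delta^tF(h_t)+\varepsilon)\,\Phi(h_t)^{2c}$ is nondecreasing in $t$. Either the sequence reaches a terminal history, where $F=0$, or $\delta^tF(h_t)\to0$ by \eqref{eq:F}. Since $\Phi\leq1$, in both cases
\[
F(h_0)\leq\varepsilon\,\Phi(h_0)^{-2c}=(1-\delta)K\ell\,\e^{AK}.
\]

From now on evaluate everything at $h_0$. By \eqref{eq:F}, $D\leq(1-\delta)K\e^{AK}$. Since $u_L\geq0$, we have $Z\leq\ell(K-D)$. Averaging \eqref{eq:cap} over the prior therefore gives
\[
K\mu-U_{K,\delta}\leq Z+bD\leq K\ell+(b-\ell)D,
\]
which proves the last inequality of the proposition. The first is Corollary~\ref{cor:floor}, and the second follows from \eqref{eq:surplus}.
\end{proof}

\end{document}
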